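\documentclass[10pt]{amsart}
\usepackage{amssymb}

\title[Amenability and Optimal Transport via Fixed Points]{Amenability and Optimal Transport via Fixed Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\aenorm}[1]{\lVert#1\rVert_{\textup{\AE}}}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathbb M}
\newcommand{\eps}{\epsilon}
\newcommand{\inv}{^{-1}}
\newcommand{\del}{\;\big|\;}
\newcommand{\Del}{\;\Big|\;}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\begin{abstract}
We give a short proof of Rosendal's theorem that an amenable topological group $G$ carries finitely supported probability measures that are almost right-invariant for the Wasserstein distance of a continuous left-invariant \'ecart $d$, provided that $d$ is bounded or that every continuous homomorphism $G\to\R$ is zero. The proof consists of one Hahn--Banach separation followed by one application of the fixed point property. It needs neither invariant means nor the theory of Lipschitz spaces.

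The versions of the theorem for matchings and for densities on locally compact groups follow by elementary arguments. Also, for discrete amenable groups without non-zero homomorphisms to $\R$, an identity in the group algebra shows that uniform measures on F\o lner sets suffice, which answers a question of Rosendal.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

By the classical criteria of M. M. Day \cite{day}, E. F\o lner \cite{folner} and H. Reiter \cite{reiter}, a discrete amenable group carries probability measures that are almost invariant in the $\ell^1$-norm. For general topological groups, F. M. Schneider and A. Thom \cite{thom} obtained a criterion in which the $\ell^1$-norm is, in effect, replaced by the cost of transport with respect to a bounded \'ecart, that is, a bounded pseudo-metric. C. Rosendal \cite{rosendal} recently extended this to unbounded \'ecarts. Our purpose is to derive his theorem directly from the definition of amenability.

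To state it, write $\R G$ for the real group algebra of a group $G$, write $\Delta G\subseteq \R G$ for the set of convex combinations of group elements, and let $\M G$ be the linear span of the elements $x-1$ with $x\in G$. An \'ecart $d$ on $G$ gives rise to the {\em Arens--Eells seminorm} on $\M G$,
\begin{equation}\label{AE}
\aenorm{\xi}=\inf\Big(\sum_{j=1}^m|a_j|\,d(x_j,y_j)\Del \xi=\sum_{j=1}^ma_j(x_j-y_j)\Big).
\end{equation}
For $\alpha,\beta\in\Delta G$, the number $\aenorm{\alpha-\beta}$ is the least cost of transporting $\alpha$ to $\beta$.

\begin{thm}[Rosendal {\cite[Theorem 1.1]{rosendal}}]\label{main}
Let $G$ be an amenable topological group with a continuous left-invariant \'ecart $d$. If $d$ is bounded, or if every continuous homomorphism $G\to\R$ is zero, then
$$
\inf_{\beta\in\Delta G}\;\;\max_{g,f\in E}\;\;\aenorm{\beta g-\beta f}=0
$$
for all non-empty finite sets $E\subseteq G$.
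\end{thm}

The proof in \cite{rosendal}, the only earlier one known to us, runs through an abstract ergodic theorem. By a theorem of N. W. Rickert \cite{rickert}, there is an invariant mean on the bounded left-uniformly continuous functions. This mean defines an operator from the Arens--Eells space to its bidual. The kernel of the operator is determined by two separation arguments, and an iterated averaging makes finitely many vectors of the kernel small at once \cite[Lemma 5.2, Proposition 5.3, Theorem 6.1]{rosendal}. A further duality argument, involving Lipschitz functions and cocycles, then shows that the vectors $g-f$ lie in the kernel \cite[Lemmas 5.1, 8.1, 9.1, 9.3]{rosendal}. This machinery also serves the other results of \cite{rosendal}, on projections and affine actions, which we do not revisit.

For Theorem \ref{main}, it can be avoided by separating first and using amenability afterwards. If the infimum is positive, the linear functionals that witness this form a non-empty compact convex set on which $G$ acts, and a fixed point in this set is a tuple of homomorphisms to $\R$, not all zero. This is the whole proof. There is no mean, bidual, ergodic theorem or iteration, the dual of the Arens--Eells space is never identified, and the only results quoted are the theorems of Hahn--Banach and Tychonoff. The bounded case is proved along with the unbounded one, so we do not rely on \cite{thom}. Furthermore, the same argument computes the infimum when neither hypothesis holds (Remark \ref{exact}).

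The individual ingredients are not new. Studying the distance from the origin to the convex hull of an orbit by means of invariant functionals goes back to I. Glicksberg \cite{glicksberg}, following Reiter \cite{reiter}. Passing to a finite power in order to treat several vectors at once is familiar from Day's convexity argument \cite{day,namioka}. And the fact that invariant Lipschitz functionals give homomorphisms to $\R$ is the way the hypothesis enters in \cite{rosendal} too; it is also recorded by T. Raunig \cite[Corollaries 2.2 and 2.3]{raunig}. Our contribution is to combine these so that no intermediate theory is needed.

For completeness, we also recover the two variants of Theorem \ref{main} given in \cite{rosendal}. The first replaces transport plans by matchings.

\begin{cor}[{\cite[Corollary 1.2 and Theorem 10.4]{rosendal}}]\label{matching}
Let $G$, $d$ and $E$ be as in Theorem \ref{main} and let $\eps>0$. Then one can find $h_1,\ldots,h_n\in G$ such that, for any $g,f\in E$, some $\sigma\in{\sf Sym}(n)$ satisfies
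$$
\frac1n\sum_{i=1}^nd(h_ig,h_{\sigma(i)}f)<\eps.
$$
\end{cor}

The second concerns probability densities $p,q$ with respect to left Haar measure on a locally compact group. Set $R_yp=p(\,\cdot\,y)$ and let the {\em Wasserstein distance} ${\sf W}(p,q)$ be the infimum of $\mathbb E\,d({\sf X},{\sf Y})$ over all pairs of random variables ${\sf X},{\sf Y}$ with respective densities $p,q$. Here an explicit coupling takes the place of the vector-valued integration and Kantorovich duality used in \cite{rosendal}.

\begin{cor}[{\cite[Theorem 1.3]{rosendal}}]\label{density}
Let $d$ be a compatible left-invariant metric on an amenable, locally compact, second-countable group $G$, all of whose continuous homomorphisms to $\R$ are zero. Given a compact set $C\subseteq G$ and $\eps>0$, some compactly supported probability density $p$ satisfies ${\sf W}(R_yp,R_zp)<\eps$ for all $y,z\in C$.
\end{cor}

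Finally, for discrete groups, the passage from the $\ell^1$-norm to the Arens--Eells seminorm is a matter of algebra and does not involve amenability at all.

\begin{prop}\label{discrete}
Let $d$ be a left-invariant \'ecart on a group $G$, all of whose homomorphisms to $\R$ are zero. For every non-empty finite set $E\subseteq G$, there are a non-empty finite set $A\subseteq G$ and a constant $L$ such that
$$
\max_{g,f\in E}\;\aenorm{\beta g-\beta f}\leqslant L\cdot\max_{a\in A}\;\norm{\beta a-\beta}_{\ell^1(G)}
$$
for all $\beta\in\Delta G$.
\end{prop}

If $\beta$ is the uniform measure on a finite set $F$, then $\norm{\beta a-\beta}_{\ell^1(G)}=|Fa\,\triangle\,F|/|F|$. So, when such a group is amenable, the measures in Theorem \ref{main} may be taken uniform on right F\o lner sets \cite{folner}. This gives a positive answer to \cite[Problem 10.8]{rosendal}.

Section \ref{sec:prelim} collects the few facts we use, and Theorem \ref{main} is proved in Section \ref{sec:proof}. The remaining sections are not needed for that proof. Section \ref{sec:cor} deduces the two corollaries and Section \ref{sec:discrete} treats discrete groups.

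\section{Amenability and the Arens--Eells seminorm}\label{sec:prelim}

As in \cite{rosendal}, a topological group $G$ is {\em amenable} if it fixes a point whenever it acts continuously by affine maps on a non-empty compact convex set in a Hausdorff locally convex space.

Let $d$ be a continuous left-invariant \'ecart on $G$. The group acts linearly on $\M G$ by left multiplication, and we read off from (\ref{AE}) that
$$
\aenorm{x-y}\leqslant d(x,y)\qquad\text{and}\qquad \aenorm{h\xi}=\aenorm{\xi}
$$
for all $h,x,y\in G$ and $\xi\in\M G$. Also, if $\xi=\sum_ja_jx_j\in \M G$, then
$$
\aenorm{h\xi-k\xi}\leqslant\sum_j|a_j|\,d(hx_j,kx_j).
$$
Thus the action is isometric and the orbit maps $h\mapsto h\xi$ are continuous.

We use the Hahn--Banach theorem in the following form. If $C$ is a non-empty convex subset of a real seminormed space $V$ and $\norm c\geqslant\delta>0$ for all $c\in C$, then some linear functional $\phi$ satisfies $|\phi|\leqslant\norm\cdot$ on $V$ and $\phi\geqslant\delta$ on $C$. This is the usual separation of $C$ from the open ball of radius $\delta$ about $0$, with $\phi$ scaled so that the separating hyperplane is $\{\phi=\delta\}$.

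\section{Fixed points and homomorphisms}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{main}]
List the elements of $E\times E$ as $(g_1,f_1),\ldots,(g_n,f_n)$. Equip $V=(\M G)^n$ with the seminorm $\norm{(\xi_1,\ldots,\xi_n)}=\max_i\aenorm{\xi_i}$ and with coordinatewise left multiplication, and set
$$
v=(g_1-f_1,\ldots,g_n-f_n).
$$
The infimum in the theorem is then $\delta=\inf_{\beta\in\Delta G}\norm{\beta v}$. Suppose that $\delta>0$ and consider
$$
K=\big\{\phi\colon V\to\R\text{ linear}\del |\phi|\leqslant\norm\cdot\;\text{ and }\;\phi(xv)\geqslant\delta\text{ for all }x\in G\big\}.
$$
By the Hahn--Banach theorem, applied to the convex set $\{\beta v\mid\beta\in\Delta G\}$, the set $K$ is non-empty. It is a closed convex subset of $\prod_{w\in V}\big[-\norm w,\norm w\big]\subseteq\R^V$ and hence compact. The formula $(h\phi)(w)=\phi(h\inv w)$ preserves both conditions in the definition of $K$ and so defines an affine action $G\curvearrowright K$. This action is jointly continuous, since, for every $w\in V$,
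$$
\big|(h\phi)(w)-(k\psi)(w)\big|\leqslant\norm{h\inv w-k\inv w}+\big|(\phi-\psi)(k\inv w)\big|
$$
and the right hand side tends to $0$ as $(h,\phi)\to(k,\psi)$ in $G\times K$.

By amenability, there is a fixed point $\phi\in K$. Write $\phi(\xi_1,\ldots,\xi_n)=\sum_i\phi_i(\xi_i)$, so that each $\phi_i$ is a $G$-invariant linear functional on $\M G$ with $|\phi_i|\leqslant\aenorm\cdot$. The functions $\chi_i(x)=\phi_i(x-1)$ then satisfy $|\chi_i(x)|\leqslant d(x,1)$ and
$$
\chi_i(xy)=\phi_i(x-1)+\phi_i\big(x(y-1)\big)=\chi_i(x)+\chi_i(y).
$$
So each $\chi_i$ is a continuous homomorphism $G\to\R$, which is bounded if $d$ is. As $\R$ has no non-zero bounded subgroups, either hypothesis forces all the $\chi_i$ to vanish. This contradicts
\begin{equation}\label{witness}
0<\delta\leqslant\phi(v)=\sum_{i=1}^n\big(\chi_i(g_i)-\chi_i(f_i)\big),
\end{equation}
and therefore $\delta=0$.
\end{proof}

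\begin{rem}[The value of the infimum]\label{exact}
Let $d$ be any continuous left-invariant \'ecart on an amenable topological group $G$, and let $H$ be the set of homomorphisms $\chi\colon G\to\R$ with $|\chi|\leqslant d(\,\cdot\,,1)$. Then
$$
\inf_{\beta\in\Delta G}\;\max_{g,f\in E}\;\aenorm{\beta g-\beta f}\;=\;\sup_{\chi\in H}\;\max_{g,f\in E}\;\big(\chi(g)-\chi(f)\big).
$$
Indeed, denote the left hand side by $\delta$ and the right hand side by $D\geqslant 0$. Every $\chi\in H$ satisfies $|\chi(x)-\chi(y)|\leqslant d(x,y)$, so its linear extension to $\R G$ is dominated by $\aenorm\cdot$ on $\M G$. This extension takes the value $\chi(g)-\chi(f)$ at $\beta g-\beta f$, whence $D\leqslant\delta$.

Conversely, if $\delta>0$, construct $\phi_i$ and $\chi_i$ as above, which uses neither of the two hypotheses. Let $t_i=\sup\{\phi_i(\xi)\mid\aenorm\xi\leqslant1\}$. Since $V$ carries the maximum seminorm, $\sum_it_i\leqslant1$. Also $\chi_i\in t_iH$, and so (\ref{witness}) gives $\delta\leqslant\sum_it_iD\leqslant D$.

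In particular, the conclusion of Theorem \ref{main} holds if and only if $H=\{0\}$.
\end{rem}

\section{Matchings and locally compact groups}\label{sec:cor}

The first corollary comes from the standard decomposition of an integral flow into paths and cycles.

\begin{proof}[Proof of Corollary \ref{matching}]
By Theorem \ref{main}, there are elements $u_k\in G$, weights $\lambda_k>0$ and, for each pair $g,f\in E$, a representation
$$
\sum_k\lambda_k(u_kg-u_kf)=\sum_ja_j(x_j-y_j)
$$
with $a_j>0$ and $\sum_ja_jd(x_j,y_j)<\eps\sum_k\lambda_k$. Keep all group elements fixed and regard the $\lambda_k$, together with the $a_j$ of all pairs, as unknowns. The equalities form a finite homogeneous linear system with integer coefficients, whose rational solutions are therefore dense in its real solutions. As the inequalities are strict and homogeneous, we may take all unknowns to be positive integers. Repeating terms accordingly, we get a single list $h_1,\ldots,h_n$ such that every pair $g,f\in E$ admits a representation
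$$
\sum_{i=1}^n(h_ig-h_if)=\sum_{j=1}^m(x_j-y_j)\qquad\text{with}\qquad\sum_{j=1}^md(x_j,y_j)<\eps n.
$$

Fix $g,f$ and form the directed multigraph with a blue edge $x_j\to y_j$ for each $j$ and a red edge $h_if\to h_ig$ for each $i$. By the last equality, every vertex has equal in-degree and out-degree, so the edges can be partitioned into directed cycles. Let $\sigma(i)$ be the index of the next red edge after the $i$th one along its cycle, possibly $i$ itself. Then $\sigma$ is a permutation, and the blue edges between these two red edges form a possibly empty path from $h_ig$ to $h_{\sigma(i)}f$. These $n$ paths are edge-disjoint, so the triangle inequality gives
\[
\sum_{i=1}^nd(h_ig,h_{\sigma(i)}f)\leqslant\sum_{j=1}^md(x_j,y_j)<\eps n.\qedhere
\]
\end{proof}

To obtain a density, we multiply the $h_i$ on the left by a common random element, which does not change any distances.

\begin{proof}[Proof of Corollary \ref{density}]
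The logarithm of the modular function is a continuous homomorphism to $\R$, so $G$ is unimodular. Hence, if a random variable ${\sf X}$ has density $p$, then ${\sf X}y\inv$ has density $R_yp$.

Choose a non-empty finite set $E$ such that every point of $C\inv$ is within distance $\eps/3$ of $E$, and let $h_1,\ldots,h_n$ be given by Corollary \ref{matching} for $E$ and $\eps/3$. Let ${\sf U}$ and ${\sf I}$ be independent random variables, uniformly distributed on a compact identity neighbourhood and on $\{1,\ldots,n\}$ respectively. Then ${\sf U}h_{\sf I}$ has a compactly supported density $p$, and ${\sf U}h_{\sigma({\sf I})}$ has the same density for every $\sigma\in{\sf Sym}(n)$.

Given $y,z\in C$, pick $g,f\in E$ within distance $\eps/3$ of $y\inv,z\inv$ respectively, and let $\sigma$ be the permutation associated with $g,f$. By left-invariance of $d$,
\begin{align*}
{\sf W}(R_yp,R_zp)
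&\leqslant\mathbb E\,d\big({\sf U}h_{\sf I}y\inv,{\sf U}h_{\sigma({\sf I})}z\inv\big)\\
&\leqslant d(y\inv,g)+\frac1n\sum_{i=1}^nd(h_ig,h_{\sigma(i)}f)+d(f,z\inv)<\eps.\qedhere
\end{align*}
\end{proof}

\section{Discrete groups and F\o lner sets}\label{sec:discrete}

The space $\M G$ is the augmentation ideal of $\R G$. The first step below is the classical computation identifying $\M G/(\M G)^2$ with $(G/[G,G])\otimes\R$.

\begin{proof}[Proof of Proposition \ref{discrete}]
Let $J\subseteq\M G$ be the linear span of the products $(a-1)(b-1)$ with $a,b\in G$. Because
$$
ab-1=(a-1)+(b-1)+(a-1)(b-1),
$$
the map $x\mapsto(x-1)+J$ is a homomorphism from $G$ to the real vector space $\M G/J$. Its composition with any linear functional is zero by assumption, so the map itself is zero and $J=\M G$. For $g,f\in E$, we may thus fix an expression
$$
g-f=\sum_{j=1}^mc_j(a_j-1)(b_j-1)
$$
with $c_j\in\R$ and $a_j,b_j\in G$.

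For $\xi=\sum_x\xi(x)x\in\R G$ and $b\in G$, we have $\xi(b-1)=\sum_x\xi(x)(xb-x)$ and $d(xb,x)=d(b,1)$, whereby $\aenorm{\xi(b-1)}\leqslant d(b,1)\norm\xi_{\ell^1(G)}$. Taking $\xi=\beta a_j-\beta$, we find that
$$
\aenorm{\beta g-\beta f}\leqslant\sum_{j=1}^m|c_j|\,d(b_j,1)\,\norm{\beta a_j-\beta}_{\ell^1(G)}
$$
for all $\beta\in\Delta G$. It remains to let $A$ consist of $1$ and all the $a_j$ that occur for some pair $g,f\in E$, and to let $L$ be the largest of the sums $\sum_j|c_j|\,d(b_j,1)$.
\end{proof}

\end{document}
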